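\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lr}[1]{\langle #1\rangle}

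\begin{document}

\title{Bounding the number of generators of a soluble group via its finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group which is metabelian, or virtually soluble and linear. We prove that if every finite quotient of $G$ has $t$ generators, then $G$ has $2t$ generators, and that this is optimal for every $t\ge2$. This replaces a quadratic bound of Noskov for metabelian groups by the exact one. We also show that there is no bound for residually finite soluble groups of derived length three. These results settle Mel'nikov's problem for soluble groups of every derived length.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated group $G$, let $d(G)$ be its minimal number of generators, and let $\delta(G)$ be the maximum of $d(\overline G)$ over the finite quotients $\overline G$ of $G$. Thus $\delta(G)$ is the minimal number of topological generators of the profinite completion $\widehat G$, and $\delta(G)\le d(G)$. Mel'nikov asked whether, for residually finite groups, $d(G)$ is bounded by a function of $\delta(G)$ \cite[Problem 6.31]{Kourovka}. The two classical positive results both concern soluble groups.

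\begin{Theorem}[Linnell and Warhurst \cite{LW}; see also \cite{KN}]\label{thm:LW}
If $G$ is virtually polycyclic, then $d(G)\le\delta(G)+1$.
\end{Theorem}

\begin{Theorem}[Noskov \cite{Noskov}; see also \cite{AH,KN}]\label{thm:Noskov}
If $G$ is a finitely generated metabelian group and $t=\delta(G)$, then $d(G)\le(t^2+5t+2)/2$. The difference $d(G)-\delta(G)$ is unbounded on this class of groups.
\end{Theorem}

For arbitrary residually finite groups, Wise answered Mel'nikov's question in the negative \cite{Wise}. Ab\'ert and Heged\H{u}s later recorded the case of linear groups as open \cite{AH}. It is now known that linearity alone is not enough. Indeed, the Rips construction \cite{Rips}, applied to a finitely presented group with no nontrivial finite quotient and large $d$, gives a small cancellation group with $\delta\le2$ and large $d$, and such groups are linear by \cite{WiseCub,Agol}. These examples contain nonabelian free subgroups, so they leave the soluble case untouched. As far as we know, Noskov's bound had not been improved, and it was not known whether any bound holds for soluble linear groups or for residually finite soluble groups. In this article we answer all three questions.

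\begin{Theoremx}\label{thm:A}
Let $G$ be a finitely generated group which has a nilpotent-by-abelian subgroup of finite index. Then $d(G)\le2\delta(G)$.
\end{Theoremx}

Theorem~\ref{thm:A} applies to metabelian groups and, by the Lie--Kolchin--Mal'cev theorem, to virtually soluble linear groups over any field. By the Tits alternative, it therefore applies to every finitely generated linear group without nonabelian free subgroups. The bound is exact.

\begin{Theoremx}\label{thm:B}
For every $t\ge2$ there is a finitely generated torsion-free metabelian group $G$, linear in characteristic zero, such that $\delta(G)=t$ and $d(G)=2t$.
\end{Theoremx}

In derived length three, even the whole profinite completion gives no bound.

\begin{Theoremx}\label{thm:C}
There is a chain $G_2<G_3<G_4<\cdots$ of residually finite soluble groups of derived length three such that $d(G_n)=n$ and $\delta(G_n)=2$ for all $n$. All the inclusions induce isomorphisms of profinite completions.
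\end{Theoremx}

Theorem~\ref{thm:A} is an analogue for groups of Forster's bound on the number of generators of a module \cite{Forster}. That bound involves the Krull dimension of the ring. For the group rings that occur here, the dimension is not bounded in terms of $\delta(G)$. We get around this by observing that a family of simple modules of large dimension consists of large simple modules, for which failure to generate has large codimension. We then choose the coefficients of the generators in general position, one at a time, as in the work of Gabber, Liu and Lorenzini \cite[Section 2]{GLL} and of De~Stefani, Polstra and Yao \cite[Lemma 2.4]{DPY}.

Characteristic classes have given lower bounds for numbers of generators of modules since Swan \cite{Swan62}; see \cite{Murthy,Gorchinskiy} for versions in Chow groups. For Theorem~\ref{thm:B} we need a nonzero class in the top codimension on a hypersurface in a torus over $\Z$, and we detect it by a reciprocity law. The closest earlier work to Theorem~\ref{thm:C} is that of Nikolov and Segal \cite{NS}, who found uncountably many $4$-generator soluble groups of derived length four with the same profinite completion. Like them, we work inside an infinite product of modules over a wreath product.

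Section~\ref{sec:upper} contains a lifting theorem for generating tuples, from which we deduce Theorem~\ref{thm:A}. In Section~\ref{sec:sharp} we construct the hypersurface and prove Theorem~\ref{thm:B}. Section~\ref{sec:three}, which is elementary and independent of the others, is devoted to Theorem~\ref{thm:C}.

\section{General position and Theorem~\ref{thm:A}}\label{sec:upper}

In this section, $G$ is a finitely generated group and $t\ge1$ is an integer with $\delta(G)\le t$. Modules are left modules, and $\Der(G,V)$ is the group of maps $D:G\to V$ with $D(gh)=D(g)+gD(h)$. We will use Gasch\"utz's lemma \cite{Gaschutz}: if $K$ is a normal subgroup of a finite group $H$, and $n\ge d(H)$, then every generating $n$-tuple of $H/K$ lifts to a generating $n$-tuple of $H$.

We begin with the general position statement. It is a special case of the theorem proved in \cite[Section 2]{GLL}. We include a short proof, which combines the coset avoidance of \cite[Lemma 2.4]{DPY} with a degree bound that takes care of finite residue fields.

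\begin{Lemma}\label{lem:avoid}
Let $C$ be a finitely generated commutative ring, and let $Z\subseteq\A^N_C$ be closed with $\dim Z<N$. Assume that, for every maximal ideal $\m$ of $C$, some $C/\m$-rational point of $\A^N_{C/\m}$ lies outside $Z$. Then there is $c\in C^N$ such that the section $\Spec C\to\A^N_C$ defined by $c$ misses $Z$.
\end{Lemma}

\begin{proof}
We use induction on $N$. If $N=0$, then $Z$ is empty. Let $N\ge1$, and suppose that $Z$ is defined by polynomials of degree at most $\alpha$. For each irreducible component $W$ of $Z$ of dimension $N-1$, let $\p_W$ be the contraction to $C$ of its prime ideal, and let $H_W$ be the set of $c_1\in C$ such that $x_1-c_1$ vanishes on $W$. Each $H_W$ is empty or a coset of $\p_W$.

Let $\Sigma$ consist of those $\p_W$ that are maximal, together with the maximal ideals $\m$ with $|C/\m|\le\alpha$. This set is finite. For each $\m\in\Sigma$ choose a rational point $\xi_\m$ of $\A^N_{C/\m}$ outside $Z$. The elements $c_1\in C$ that reduce to the first coordinate of $\xi_\m$ for all $\m\in\Sigma$ form a coset $H$ of an ideal of finite index.

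If $\p_W=\m$ is maximal, then $H\cap H_W=\emptyset$. Otherwise $W$ would be the whole hyperplane $x_1=c_1$ in $\A^N_{C/\m}$ for some $c_1\in H$, and would contain $\xi_\m$. If $\p_W$ is not maximal, then it has infinite index in $C$. Finitely many cosets of subgroups of infinite index cannot cover a group \cite{Neumann}, so they cannot cover $H$. We may thus choose $c_1\in H$ outside every $H_W$.

The closed set $Z'=Z\cap\{x_1=c_1\}\subseteq\A^{N-1}_C$ has dimension less than $N-1$. Over $\m\in\Sigma$ it misses $\xi_\m$. If $\m\notin\Sigma$, then $Z'$ does not contain $\A^{N-1}_{C/\m}$, by dimension. So one of its equations is a nonzero polynomial modulo $\m$, of degree less than $|C/\m|$, and it is nonzero at some rational point. The inductive hypothesis now applies to $Z'$.
\end{proof}

The next two lemmas extract information from the finite quotients of $G$.

\begin{Lemma}\label{lem:numerical}
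\begin{enumerate}
\item If $H\le G$ has index at most $m$, then $H/H'$ has torsion-free rank at most $(t-1)m+1$.
\item If $k=\overline{\F}_p$ and $V$ is a $kG$-module of finite dimension $m$, then $\dim_k\Der(G,V)\le tm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), choose a normal subgroup $K$ of finite index in $G$ inside $H'H^2$. Schreier's formula in $G/K$ gives $d(H/H'H^2)\le(t-1)m+1$.

For (2), note that $\Der(G,V)$ has finite dimension $e$, as $G$ is finitely generated. A basis of it defines a homomorphism $G\to V^e\rtimes\GL(V)$ through which every derivation factors. The target is locally finite, so the image is finite, and it is generated by the images of $t$ elements of $G$. A derivation is determined by its values on these elements.
\end{proof}

\begin{Lemma}\label{lem:finite}
Let $K$ be a finite normal subgroup of $G$, and let $n\ge t$. Every generating $n$-tuple of $G/K$ lifts to a generating $n$-tuple of $G$.
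\end{Lemma}

\begin{proof}
There are finitely many lifts, and each generates a subgroup of finite index. Choose a normal subgroup $K_1$ of finite index contained in all these subgroups. By Gasch\"utz's lemma, some lift generates $G/K_1$. That lift generates $G$.
\end{proof}

To lift through abelian normal subgroups we linearize the problem in the standard way. For a normal subgroup $L$ of $G$, set
\[
\Omega_L=\Z[G/L]\otimes_{\Z G}I_G,\qquad \partial g=1\otimes(g-1),
\]
where $I_G$ is the augmentation ideal. Composition with $\partial$ identifies $\Hom_{G/L}(\Omega_L,V)$ with $\Der(G,V)$, for every $G/L$-module $V$. The derivation $\partial$ sends generators of $G$ to generators of $\Omega_L$. For $u\in L$ and $g\in G$ we have $\partial(ug)=\partial u+\partial g$ and $\partial(gug^{-1})=g\,\partial u$. In particular, if $M\le L$ is normal in $G$, then $\partial(M)$ is a submodule.

\begin{Lemma}\label{lem:criterion}
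Let $M\le L$ be normal subgroups of $G$ with $[M,L]=1$. If $g_1,\ldots,g_n$ generate $G$ modulo $M$, and $\partial g_1,\ldots,\partial g_n$ generate $\Omega_L$, then $g_1,\ldots,g_n$ generate $G$.
\end{Lemma}

\begin{proof}
Let $H=\lr{g_1,\ldots,g_n}$. As $M$ is abelian and $G=MH$, the subgroup $H\cap M$ is normal, and $V=M/(H\cap M)$ is a $G/L$-module. The rule $uh\mapsto u(H\cap M)$, for $u\in M$ and $h\in H$, defines a surjective derivation $G\to V$ that vanishes on $H$. The corresponding map $\Omega_L\to V$ kills every $\partial g_i$. Hence $V=0$ and $H=G$.
\end{proof}

Our dimension count fails in one situation, which we will treat separately.

\begin{Definition}
We call $G$ \emph{exceptional} (for $t$) if $G/G'\cong\Z^t$ and $\Omega_{G'}$ has rank $t$ over the domain $\Z[G/G']$.
\end{Definition}

Observe that the abelian group $G/G'$ is always generated by $t$ elements. Also, Lemma~\ref{lem:numerical}(2) with $m=1$ shows that the fibre of $\Omega_{G'}$ at any maximal ideal of $\Z[G/G']$ has dimension at most $t$. Thus $\Omega_{G'}$ is locally generated by $t$ elements.

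\begin{Proposition}\label{prop:lift}
Let $M\le L$ be normal subgroups of $G$ such that $[M,L]=1$ and $G/L$ is virtually abelian. Assume that $M\le G''$, or that $G$ is not exceptional. Then every generating $2t$-tuple of $G/M$ lifts to a generating $2t$-tuple of $G$.
\end{Proposition}

\begin{proof}
Write $Q=G/L$, $\Lambda=\Z Q$ and $\Omega=\Omega_L$. Let $B$ be a free abelian normal subgroup of finite index in $Q$, and let $C=\Z[B]^Q$ be the ring of invariants under conjugation. It is central in $\Lambda$. By Noether's finiteness theorem, $C$ is a finitely generated ring, and $\Lambda$ and $\Omega$ are finitely generated $C$-modules.

Suppose that $g_1,\ldots,g_{2t}$ generate $G$ modulo $M$. Choose generators $w_1,\ldots,w_r$ of $\partial(M)$ over $C$, and take $N=2tr$ variables $x_{ij}$. Let $Z\subseteq\A^N_C$ be the support of the finitely generated $C[x]$-module
\[
\Omega[x]\Big/\sum_{i=1}^{2t}\Lambda[x]\Big(\partial g_i+\sum_{j=1}^rx_{ij}w_j\Big).
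\]
Assume that the section defined by some $(c_{ij})\in C^N$ misses $Z$. Choose $u_i\in M$ with $\partial u_i=\sum_jc_{ij}w_j$. Then the elements $\partial(u_ig_i)$ generate $\Omega$, so the $u_ig_i$ generate $G$ by Lemma~\ref{lem:criterion}. It therefore suffices to verify the hypotheses of Lemma~\ref{lem:avoid}.

\smallskip
\emph{Step 1: rational points.} Let $\m$ be a maximal ideal of $C$. The module $\overline\Omega=\Omega/\m\Omega$ is finite, and $\partial$ defines a homomorphism $G\to\overline\Omega\rtimes\Aut(\overline\Omega)$. By Gasch\"utz's lemma, there are $u_i\in M$ such that the $u_ig_i$ generate its image. Then the elements $\partial g_i+\partial u_i$ generate $\overline\Omega$ over $\Lambda$. Writing each $\partial u_i$ in terms of the $w_j$ gives a $C/\m$-rational point outside $Z$.

\smallskip
\emph{Step 2: the fibres of $Z$.} Fix a prime $p$, and put $k=\overline\F_p$. Let $s:C\to k$ be a homomorphism, and let $Z_s\subseteq k^N$ be the fibre of $Z$ over $s$. The algebra $\Lambda\otimes_{C,s}k$ has finite dimension. So there are finitely many simple $kQ$-modules on which $C$ acts through $s$; we say that they \emph{lie over} $s$. If $\xi\in Z_s$, then there are such a module $V$ and a nonzero $\varphi\in\Hom_\Lambda(\Omega,V)=\Der(G,V)$ with
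\begin{equation}\label{eq:incidence}
\varphi(\partial g_i)+\sum_j\xi_{ij}\varphi(w_j)=0\qquad(1\le i\le2t).
\end{equation}
The derivation $\varphi\partial$ is nonzero on $M$, since otherwise it would also vanish on every $g_i$, and hence on $G$. Call a simple module \emph{relevant} if it admits a derivation of $G$ that is nonzero on $M$, and define its \emph{type} to be
\[
(m,e)=(\dim_kV,\ \dim_k\Der(G,V)).
\]
When $\varphi\partial$ is nonzero on $M$, the $\varphi(w_j)$ span a nonzero submodule, so they span $V$ over $k$. For such a fixed $\varphi$, the equations \eqref{eq:incidence} define an affine subspace of codimension $2tm$ in $k^N$. Let $\varphi$ vary in the projective space of $\Der(G,V)$. We find that
\begin{equation}\label{eq:fibre}
\dim Z_s\le\max\,(N-2tm+e-1),
\end{equation}
where the maximum is over the types of the relevant modules lying over $s$.

\smallskip
\emph{Step 3: families of simple modules.} Let $S_{m,e}\subseteq\Spec(C\otimes k)$ be the closure of the set of those $s$ over which there lies a relevant module of type $(m,e)$. We claim that
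\begin{equation}\label{eq:base}
\dim S_{m,e}\le(t-1)m+1.
\end{equation}
A simple module $V$ of dimension $m$ over $s$ contains a common eigenvector for $B$. Let $\psi:B\to k^\times$ be its character, so that $s=\psi|_C$. The translates of the eigenvector span $V$, and hence $m\le[Q:B]$. All the $Q$-conjugates of $\psi$ occur in $V$, so the stabilizer $T\ge B$ of $\psi$ has index at most $m$ in $Q$. The characters fixed by $T$ form the variety $\Hom(B/[B,T],k^\times)$, whose dimension is the rank of $B/[B,T]$. The group $T/[B,T]$ is central-by-finite, so its derived subgroup is finite by Schur's theorem. Thus $B/[B,T]$ and $T/T'$ have the same rank, which is at most $(t-1)m+1$ by Lemma~\ref{lem:numerical}(1). As there are finitely many possibilities for $T$, the claim follows.

\smallskip
\emph{Step 4: the dimension of $Z$.} Let $W$ be an irreducible component of $Z\otimes k$. For each $k$-point $s$ of its image in $\Spec(C\otimes k)$, choose a type attaining the maximum in \eqref{eq:fibre}. There are finitely many types, so one type $(m,e)$ is chosen on a dense subset of the image. The theorem on fibre dimension, together with \eqref{eq:base}, gives
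\[
\dim W\le\dim S_{m,e}+N-2tm+e-1\le N-m-(tm-e).
\]
By Lemma~\ref{lem:numerical}(2), $e\le tm$. Hence $\dim(Z\otimes k)\le N-1$ for all $p$. Moreover, $\dim(Z\otimes k)\le N-2$ whenever $\dim S_{1,t}\le t-1$.

We check that the last condition holds for almost all $p$. If $M\le G''$, then no one-dimensional module is relevant, because $k\rtimes k^\times$ is metabelian; so $S_{1,t}$ is empty. Suppose instead that $G$ is not exceptional. If $G/G'$ has rank less than $t$, then $\Hom(G,k^\times)$ has dimension at most $t-1$, and so does $S_{1,t}$. Otherwise $G/G'\cong\Z^t$, and there is a nonzero $f\in\Z[G/G']$ such that $\Omega_{G'}[1/f]$ is generated by $t-1$ elements. Every character with $e=t$ is then a zero of $f$. Thus $\dim S_{1,t}\le t-1$ as soon as $f$ is nonzero modulo $p$.

Finally, consider an irreducible component of $Z$. If it lies over a single prime, its dimension is at most $N-1$. If it dominates $\Spec\Z$, then its dimension is one more than that of its fibre over almost every prime, so it is again at most $N-1$.
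\end{proof}

We first apply the proposition to metabelian groups.

\begin{Proposition}\label{prop:metabelian}
If $G$ is metabelian, then $d(G)\le2t$.
\end{Proposition}

\begin{proof}
If $G$ is not exceptional, apply Proposition~\ref{prop:lift} with $M=L=G'$.

Let $G$ be exceptional, and put $R=\Z[G/G']$. The module $\Omega_{G'}$ has rank $t$ over the domain $R$ and is locally generated by $t$ elements, so it is projective. Finitely generated projective modules over a Laurent polynomial ring over $\Z$ are free \cite{Swan78}. Choose a basis $e_1,\ldots,e_t$ of $\Omega_{G'}$, and elements $g_1,\ldots,g_t$ that generate $G$ modulo $G'$. Since $\Omega_{G'}=\partial(G')+\sum_iR\,\partial g_i$, there are $u_j\in G'$ with $e_j-\partial u_j\in\sum_iR\,\partial g_i$. By Lemma~\ref{lem:criterion}, the elements $g_1,\ldots,g_t,u_1,\ldots,u_t$ generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
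Choose a normal subgroup $H$ of finite index such that $K=H'$ is nilpotent. If $\delta(G)=0$, then $G=H$ is soluble with trivial abelianization, so $G=1$. Let $t=\delta(G)\ge1$.

If a subgroup $H_1$ satisfies $H_1K'=G$, then $(H_1\cap K)K'=K$. As $K$ is nilpotent, this forces $K\le H_1$, and so $H_1=G$. We may therefore replace $G$ by $G/K'$, keeping the inequality $\delta(G)\le t$, and assume that $K$ is abelian.

By Proposition~\ref{prop:metabelian}, $G/G''$ has a generating $2t$-tuple. We lift it along the normal series
\[
G''\ \ge\ G''\cap H\ \ge\ G''\cap K\ \ge\ 1.
\]
The first factor is finite, and Lemma~\ref{lem:finite} applies. The second factor is centralized by $H$, and Proposition~\ref{prop:lift} applies in $G/(G''\cap K)$, with $L$ the image of $H$. For the third factor, apply Proposition~\ref{prop:lift} in $G$ with $L=K$. In both applications, the subgroup $M$ lies in the second derived subgroup.
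\end{proof}

\section{Zero-cycles and the sharpness of the bound}\label{sec:sharp}

In this section we fix $t\ge2$ and put $n=t-1$. For a scheme $Y$ of finite type over $\Z$, we write $\CH_i(Y)$ for the Chow group of cycles of Krull dimension $i$. The Chern classes of a vector bundle $E$ act on these groups by commuting operators. They satisfy the Whitney formula, the splitting principle and the projection formula, and $c_i(E)=0$ when $i$ exceeds the rank of $E$ \cite[Sections 3.2 and 20.1]{Fulton}. No regularity of $Y$ is needed. The Segre classes are defined by $s(E)=c(E)^{-1}$.

Our aim is to find a hypersurface $Y\subseteq\A^t_\Z$ and a bundle of rank $t-1$ on it whose Segre class $s_t$ is nonzero. Choose an odd prime $\ell\ge t$, a prime $q\equiv1\pmod\ell$, and a surjective homomorphism
\[
\chi:(\Z/q)^\times\longrightarrow\Z/\ell.
\]
We also evaluate $\chi$ on rational numbers prime to $q$. Note that $\chi(-1)=0$. Let $L$ be the subfield of degree $\ell$ of the $q$-th cyclotomic field. A prime $p\ne q$ with $\chi(p)\ne0$ is inert in $L$. The Gaussian periods $\eta_1,\ldots,\eta_\ell$ are conjugate, have sum $-1$, and form a $\Z$-basis of $\OO_L$. Hence
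\[
\omega_1=1,\qquad\omega_2=\eta_1-\eta_2,\qquad\omega_j=\eta_{j-1}\quad(3\le j\le\ell)
\]
is also a basis, and $\omega_2$ has trace zero. Define polynomials in $\Z[y_1,\ldots,y_t]$ by
\[
\Phi=\Nm_{L/\Q}(y_1\omega_1+\cdots+y_t\omega_t),\qquad
F=q\Phi-1+y_1+y_2-q\Nm_{L/\Q}(\omega_2)\,y_2^2.
\]
The leading form of $F$ is $q\Phi$, of degree $\ell\ge3$. The other terms have been chosen so that
\begin{equation}\label{eq:F}
\begin{gathered}
F(y_1,0,\ldots,0)=qy_1^\ell-1+y_1,\\
\frac{\partial F}{\partial y_2}(y_1,0,\ldots,0)=1,\qquad F(0,1,0,\ldots,0)=0.
\end{gathered}
\end{equation}
Let $\OO=\Z[a]/(qa^\ell-1)$. This is a one-dimensional domain in which $q$ is invertible, with fraction field $K=\Q(q^{1/\ell})$. Our hypersurface is
\[
Y=\Spec\Z[y]/(qF^\ell-1)=\Spec\OO[y]/(F-a).
\]
The leading coefficient of $F-a$ in $y_1$ is the unit $q$, so $Y$ is finite and free over $\A^n_\OO$. In particular, $Y$ is flat over $\OO$ and has pure dimension $t$.

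The following lemma is an instance of Artin reciprocity, but it has a direct proof.

\begin{Lemma}\label{lem:reciprocity}
Sending a closed point $x$ to $\chi(|k(x)|)$ defines a homomorphism
\[
\deg_\chi:\CH_0(Y)\longrightarrow\Z/\ell.
\]
\end{Lemma}

\begin{proof}
Let $\kappa$ be a finite field of order $p^f$, with $p\ne q$. We first show that if $\Phi$ has a nontrivial zero over $\kappa$, then $\chi(|\kappa|)=0$. If $\chi(|\kappa|)\ne0$, then $p$ is inert in $L$ and $\ell\nmid f$. So $\kappa\otimes\OO_L$ is a field with $\kappa$-basis $\omega_1,\ldots,\omega_\ell$, and its norm form has no nontrivial zero.

Now let $W\subseteq Y$ be an integral closed subscheme of dimension one. Its function field $E$ is a global field of characteristic different from $q$. For $\phi\in E^\times$, we compute the divisor of $\phi$ on the normalization of $W$, and obtain
\begin{equation}\label{eq:sum}
\deg_\chi(\operatorname{div}\phi)=\sum_vv(\phi)\,\chi(|k(v)|).
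\end{equation}
Here $v$ runs over the nonarchimedean places of $E$ at which all the $y_i$ are integral. None of these has residue characteristic $q$.

Let $v$ be any other nonarchimedean place of residue characteristic different from $q$. Choose $i$ with $v(y_i)<0$ minimal. As $a$ is a unit at $v$, dividing the equation $F(y)=a$ by $y_i^\ell$ and reducing gives a nontrivial zero of $\Phi$ over $k(v)$. Thus $\chi(|k(v)|)=0$. It follows that \eqref{eq:sum} equals $\chi(\rho)$, where
\[
\rho=\prod_{v\nmid q}|k(v)|^{v(\phi)},
\]
the product being over all nonarchimedean places of residue characteristic different from $q$.

If $E$ has positive characteristic, then $\rho=1$ by the product formula. Otherwise $E$ contains $K$, and $\rho$ is the prime-to-$q$ part of $|\Nm_{E/\Q}\phi|$. The prime $q$ is totally ramified in $K$. Write $\Nm_{E/K}\phi=(q^{1/\ell})^ju$, where $u$ is a unit at the prime above $q$, with residue $\overline u\in\F_q^\times$. Then $\rho=\pm\Nm_{K/\Q}u\equiv\pm\overline u^{\,\ell}\pmod q$. In both cases $\chi(\rho)=0$.
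\end{proof}

By Dirichlet's theorem, there is a prime $p\ne q$ with $\chi(p)\ne0$ and $p\equiv2\pmod\ell$. Taking $\ell$-th powers is a bijection of $\F_p$, so $qa^\ell-1$ has a root modulo $p$, and this root is simple. It defines an invertible maximal ideal $\p$ of $\OO$ with residue field $\F_p$. Let $Y_\p$ be the fibre of $Y$ over $\p$.

By \eqref{eq:F}, the point $(a,0,\ldots,0)$ defines a section $\sigma:\Spec\OO\to Y$, along which $Y$ is smooth over $\OO$. If $I$ is the ideal of this section, then
\[
I=(f_1,\ldots,f_n)+I^2,\qquad\text{where }(f_1,\ldots,f_n)=(y_1-a,y_3,\ldots,y_t).
\]
Put $x=\sigma(\p)$. The bundle in the next lemma is that of Boraty\'nski \cite{Boratynski}. We construct it on the universal quadric, a device that goes back to Mohan Kumar and Nori, in order to control its lower Chern classes.

\begin{Lemma}\label{lem:bundle}
There is a vector bundle $E$ of rank $n$ on $Y$ such that $c_i(E)$ acts as zero on $\CH_*(Y_\p)$ for $0<i<n$, and $c_n(E)\cap[Y_\p]=(n-1)!\,[x]$.
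\end{Lemma}

\begin{proof}
Consider the smooth $\Z$-scheme
\[
U=\Spec\Z[u_1,\ldots,u_n,v_1,\ldots,v_n,z]\Big/\Big(\sum_iu_iv_i-z(1-z)\Big),
\]
and put $r=(n-1)!$. The row $(u_1,\ldots,u_n)$ is unimodular on $D(z(1-z))$. Suslin's theorem \cite{Suslin} states that, for any unimodular row $(u_1,\ldots,u_n)$ over a commutative ring, $(u_1,\ldots,u_{n-1},u_n^{r})$ is the first row of an invertible matrix. Use this matrix to glue the trivial bundles of rank $n$ on $D(z)$ and $D(1-z)$. We obtain a bundle $E_U$ with a section that equals $(1,0,\ldots,0)$ on $D(z)$ and $(u_1,\ldots,u_{n-1},u_n^r)$ on $D(1-z)$.

By Nakayama's lemma, there is $z\in I$ with $(1-z)I\subseteq(f_1,\ldots,f_n)$. Writing $z(1-z)=\sum_if_iv_i$ defines a morphism $Y\to U$ with $u_i\mapsto f_i$. Let $E$ be the pullback of $E_U$. The $f_i$ generate $I$ on $D(1-z)$, and they form a regular system of parameters of $Y_\p$ at $x$. So the pulled-back section, restricted to $Y_\p$, is regular and vanishes only at $x$, with length $r$. This proves the formula for $c_n$ \cite[Proposition 14.1]{Fulton}.

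For the lower classes, let $U_j\subseteq U_{\F_p}$ be defined by $u_1=\cdots=u_j=0$. For $j<n$, the scheme $U_j$ is integral of codimension $j$. Solving for $v_{j+1}$ shows that $U_j\smallsetminus U_{j+1}$ is an open subset of an affine space, so it has no nonzero Chow classes of positive codimension. Let $0<i<n$. By the localization sequence, $\CH^i(U_{\F_p})$ is generated by $[U_i]$. This cycle is the divisor of $u_i$ on $U_{i-1}$, so $\CH^i(U_{\F_p})=0$. As $U_{\F_p}$ is smooth, the operator $c_i(E_U)$ vanishes after any pullback from $U_{\F_p}$ \cite[Corollary 17.4]{Fulton}.
\end{proof}

A twist by a line bundle from the base raises the codimension by one, without changing the rank.

\begin{Proposition}\label{prop:segre}
There is a vector bundle $P$ of rank $t-1$ on $Y$ with $\deg_\chi(s_t(P)\cap[Y])\ne0$.
\end{Proposition}

\begin{proof}
Let $E$ be as in Lemma~\ref{lem:bundle}, and let $\lambda$ be the pullback to $Y$ of $\p^{-1}$. By flatness, $c_1(\lambda)\cap[Y]=[Y_\p]$. Since $\lambda$ is trivial on $Y_\p$, we have $c_1(\lambda)^2\cap[Y]=0$.

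In terms of the Chern roots $\alpha_1,\ldots,\alpha_n$, we have $s_j(E)=(-1)^jh_j(\alpha)$, where $h_j$ is the complete symmetric polynomial. Also, $\sum_i\partial h_t/\partial\alpha_i=(n+t-1)h_{t-1}=2n\,h_n$. Therefore
\[
s_t(E\otimes\lambda)\cap[Y]-s_t(E)\cap[Y]=-2n\,s_n(E)\cap[Y_\p]=2n\,c_n(E)\cap[Y_\p]=2\cdot n!\,[x].
\]
The value of $\deg_\chi$ on the right side is $2\cdot n!\,\chi(p)$. This is nonzero, because $\ell$ is an odd prime greater than $n$. So one of $E$ and $E\otimes\lambda$ has the required property.
\end{proof}

We can now build the groups.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X$ be the free abelian group on $x_1,\ldots,x_t$. Embed $\Z[y]$ in $\Z[X]$ by
\[
y_2\mapsto x_2+x_2^{-1}-1,\qquad y_i\mapsto x_i+x_i^{-1}-2\quad(i\ne2).
\]
Then $\Z[X]$ is free of rank $2^t$ over $\Z[y]$. Put $S=\Z[X]/(qF^\ell-1)$, so that $\pi:\Spec S\to Y$ is finite and free of degree $2^t$. By \eqref{eq:F}, the augmentation sends $qF^\ell-1$ to $-1$. Consequently the elements $x_i-1$ generate the unit ideal of $S$. Moreover, $qF^\ell-1$ is divisible by no rational prime, so $S$ has no additive torsion.

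Let $M$ be the projective $S$-module of rank $t-1$ corresponding to $\pi^*P$, where $P$ is given by Proposition~\ref{prop:segre}. Set
\[
G=M\rtimes X.
\]
This group is finitely generated, torsion-free and metabelian. Every such group is linear in characteristic zero \cite{Remeslennikov}.

We first show that $\delta(G)=t$. The quotient $X$ gives $\delta(G)\ge t$. Every finite quotient of $G$ factors through $\overline M\rtimes X$, where $\overline M$ is a finite quotient module of $M$, which we may assume to be nonzero. Let $\overline S$ be the image of $S$ in $\End(\overline M)$. Projective modules of constant rank over this finite ring are free. So $\overline M$ is generated by $t-1$ elements, and the kernel of the surjection
\[
\overline S^{\,t}\longrightarrow\overline S,\qquad e_i\mapsto x_i-1,
\]
is a free direct summand of rank $t-1$. As the row $(x_i-1)_i$ is unimodular, this kernel is generated by the elements $(x_i-1)e_j-(x_j-1)e_i$. Choose a linear map $\overline S^{\,t}\to\overline M$, $e_i\mapsto m_i$, that is surjective on the kernel. The elements $g_i=(m_i,x_i)$ generate modulo $\overline M$, and their commutators
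\[
g_ig_jg_i^{-1}g_j^{-1}=\big((x_i-1)m_j-(x_j-1)m_i,\ 1\big)
\]
generate $\overline M$ as a module. Hence $g_1,\ldots,g_t$ generate $\overline M\rtimes X$, as required.

Now suppose that $G$ is generated by $2t-1$ elements. The map $(m,g)\mapsto(m,g-1)$ is a derivation $G\to M\oplus S$, and its image generates $M\oplus S$ as an $S$-module. Its values on the generators therefore give an exact sequence
\[
0\longrightarrow M_1\longrightarrow S^{2t-1}\longrightarrow M\oplus S\longrightarrow0,
\]
in which $M_1$ is projective of rank $t-1$. By the Whitney formula, $s_t(\pi^*P)=c_t(M_1)=0$. The projection formula then gives $2^t\,s_t(P)\cap[Y]=0$. Since $\ell$ is odd, this contradicts Proposition~\ref{prop:segre}. Thus $d(G)\ge2t$, and equality holds by Theorem~\ref{thm:A}.
\end{proof}

\section{Groups of derived length three}\label{sec:three}

In this section, $Q=(\Z/2)\wr\Z$ is the lamplighter group, which is metabelian and residually finite. We write $b$ and $\tau$ for its standard generators, so that the involutions $b_j=\tau^jb\tau^{-j}$ commute and generate the base group $B$.

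For $k\ge2$, let $V_k$ be the $\F_3$-vector space with basis $e_i$, $i\in\Z/2^k$. Let $\nu(i)$ be the largest $r\le k$ such that $2^r$ divides $i$. We make $V_k$ into a $Q$-module by
\[
\tau e_i=e_{i+1},\qquad b_je_i=(-1)^{\nu(i-j)}e_i.
\]
Let $Q$ act on $A_k=\End_{\F_3}(V_k)$ by left multiplication, and set
\[
A=\prod_{k\ge2}A_k,\qquad A_{>r}=\prod_{k\ge2,\ k>r}A_k,\qquad\Gamma=A\rtimes Q.
\]
The group $\Gamma$ has derived length at most three. It is residually finite, because each $\Gamma/A_{>r}$ contains $Q$ with finite index. The groups of Theorem~\ref{thm:C} will be subgroups of $\Gamma$.

\begin{Lemma}\label{lem:modules}
Let $k\ge2$.
\begin{enumerate}
\item Let $h$ be a positive odd multiple of $2^r$, where $r<k$. Then $V_k$ is annihilated by
\[
\epsilon_h=\prod_{j=0}^{2^{r+2}-1}\frac{1+b_jb_{j+h}}2\in\F_3Q.
\]
\item The map $\F_3Q\to A_k$ is surjective. In particular, $V_k$ is absolutely simple.
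\item Every derivation $Q\to V_k$ is inner.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given an integer $i$, choose $0\le j<2^{r+2}$ with $i-j\equiv2^{r+1}\pmod{2^{r+2}}$. Then $\nu(i-j)=r+1$ and $\nu(i-j-h)=r$. Hence $b_jb_{j+h}e_i=-e_i$, which proves (1).

For $0<h<2^k$, the same computation shows that some $b_j$ acts on $e_i$ and $e_{i-h}$ by opposite signs. So $B$ acts on the basis vectors through distinct characters, and the image of $\F_3B$ consists of all diagonal matrices. Together with the cyclic shift $\tau$, they generate $A_k$. This proves (2).

For (3), the finite $2$-group $B_0=\lr{b_0,b_1,b_2,b_3}$ fixes no nonzero vector, since for each $i$ we have $\nu(i-j)=1$ for some $0\le j\le3$. Let $D$ be a derivation. The order of $B_0$ is prime to $3$, so after subtracting an inner derivation we may assume that $D(B_0)=0$. As $B$ centralizes $B_0$, the values of $D$ on $B$ are fixed by $B_0$, and hence are zero. As $\tau$ normalizes $B$, the vector $D(\tau)$ is fixed by $B$. Thus $D=0$.
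\end{proof}

\begin{Definition}
A subgroup $H\le\Gamma$ is \emph{full} if $HA_{>r}=\Gamma$ for every $r$.
\end{Definition}

\begin{Lemma}\label{lem:completion}
If $H$ is full, then the inclusion induces an isomorphism $\widehat H\to\widehat\Gamma$.
\end{Lemma}

\begin{proof}
Let $K$ be a normal subgroup of finite index in $H$. Its image in $Q$ is normal and contains $\tau^h$ for some $h\ge1$. It therefore contains every $b_jb_{j+h}=b_j\tau^hb_j^{-1}\tau^{-h}$. This image acts trivially on the $\F_3Q$-module $(H\cap A)/(K\cap A)$, so $\epsilon_h$ acts there as the identity. On the other hand, if $h$ is an odd multiple of $2^r$, then $\epsilon_h$ annihilates $A_{>r}$ by Lemma~\ref{lem:modules}(1). Hence $H\cap A_{>r}\le K$.

We have shown that every finite quotient of $H$ factors through some $H/(H\cap A_{>r})$. The same applies to the full subgroup $\Gamma$. The lemma follows, because the maps $H/(H\cap A_{>r})\to\Gamma/A_{>r}$ are isomorphisms.
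\end{proof}

\begin{Lemma}\label{lem:two}
Some full subgroup of $\Gamma$ is generated by two elements.
\end{Lemma}

\begin{proof}
The map $V_k\to V_k\oplus V_k$, $w\mapsto((b-1)w,(\tau-1)w)$, is injective. So we can choose $m_k,m_k'\in A_k$ such that the block matrix
\begin{equation}\label{eq:block}
\begin{bmatrix}m_k&b-1\\ m_k'&\tau-1\end{bmatrix}
\end{equation}
is invertible. Put $m=(m_k)_k$ and $m'=(m'_k)_k$, and let $H=\lr{(m,b),(m',\tau)}$. This group maps onto $Q$.

Suppose that $H$ is not full. Then, for some $r$, the image of $H\cap A$ in $A/A_{>r}$ is a proper submodule. Each $A_k$ is a sum of copies of $V_k$, and the simple modules $V_k$ have distinct dimensions. So, for some $k$, there is a nonzero homomorphism $A_k\to V_k$ that kills the projection of $H\cap A$. By Lemma~\ref{lem:modules}(2), it is evaluation at a nonzero vector $v\in V_k$.

The derivation $H\to V_k$, $(x,g)\mapsto x_kv$, vanishes on $H\cap A$, and hence descends to $Q$. By Lemma~\ref{lem:modules}(3), there is $w\in V_k$ with $m_kv=(b-1)w$ and $m_k'v=(\tau-1)w$. Then \eqref{eq:block} kills $(v,-w)$, a contradiction.
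\end{proof}

It remains to force many generators. For $i\ge1$, let $u_i\in A$ be the element whose $k$-th component is the matrix of $\tau^{ik}$ on $V_k$.

\begin{Lemma}\label{lem:many}
If a finitely generated subgroup $H\le\Gamma$ contains $u_1,\ldots,u_n$, then $d(H)\ge n$.
\end{Lemma}

\begin{proof}
Let $(x_1,g_1),\ldots,(x_d,g_d)$ generate $H$. The $A$-coordinate of every element of $H$ lies in $\sum_j\F_3Q\,x_j$, so we can write $u_i=\sum_j\rho_{ij}x_j$ with $\rho_{ij}\in\F_3Q$. Choose $c$ such that all the $\rho_{ij}$ are supported on $\bigcup_{|h|\le c}B\tau^h$.

Fix $s\ge1$, and choose $k\ge\max(s,2)$ with $nk+s\le2^k$. We compare the $k$-th components, as matrices with rows indexed by $\Z/2^k$. Since $B$ acts diagonally, the rows of the $u_i$ with indices $0,\ldots,s-1$ lie in the span of the rows of the $x_j$ with indices $-c,\ldots,s-1+c$. Row $h$ of $u_i$ is the unit vector in position $h-ik$. These positions are distinct for $0\le h<s$ and $1\le i\le n$. Hence $ns\le d(s+2c)$. Letting $s$ tend to infinity gives $n\le d$.
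\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $H_0$ be the subgroup given by Lemma~\ref{lem:two}, and put $H_j=\lr{H_0,u_1,\ldots,u_j}$. These groups are residually finite and full. By Lemma~\ref{lem:completion}, the inclusions among them induce isomorphisms of profinite completions. As $H_0$ has two generators and maps onto $(\Z/2)^2$, we get $\delta(H_j)=d(H_0)=2$.

Each $H_j$ maps onto $A_2\rtimes Q$. The derived subgroup of this group contains $A_2$ and $Q'$, and $Q'$ acts nontrivially on $A_2$ by Lemma~\ref{lem:modules}(2). So $H_j$ has derived length exactly three.

Finally, $d(H_{j+1})\le d(H_j)+1$, and $d(H_j)\ge j$ by Lemma~\ref{lem:many}. For $n\ge2$, let $G_n$ be the first $H_j$ with $d(H_j)\ge n$. Then $d(G_n)=n$, and $G_2<G_3<\cdots$ is the required chain.
\end{proof}

We close by collecting the three theorems. Fix $t\ge2$, and consider the finitely generated residually finite soluble groups $G$ of derived length at most $l$ with $\delta(G)=t$. The supremum of $d(G)$ is $t$ for $l=1$, is $2t$ for $l=2$, and is infinite for $l\ge3$. If $G$ is also required to be linear, the supremum is $2t$ for every $l\ge2$.

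\end{document}
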